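# Inverse scattering problem for elastic surface waves in three-dimensional isotropic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scattering of Love and Rayleigh waves by a three-dimensional heterogeneity in an elastic layer over a faster half space. We prove that three surface-wave to surface-wave amplitudes, given on any frequency interval above a threshold, determine the Green's function outside the heterogeneity. Together with a recent theorem on the Dirichlet-to-Neumann map, this shows that they determine the density and both Lamé parameters of a smooth buried heterogeneity of any strength. If the displacement is recorded on a patch of the surface, illumination by the two fundamental modes suffices.

## 1. Introduction

We ask whether surface waves alone determine the three-dimensional structure through which they travel. In $X=\mathbb R^2\times[0,\infty)$, with horizontal coordinate $x$ and depth $z$, we consider the system

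$$
\operatorname{div}(C\varepsilon(u))+\omega^2\rho u=0,\qquad C\varepsilon(u)e_z|_{z=0}=0. \tag{1.1}
$$

Here $\varepsilon(u)$ is the strain, $C$ the stiffness tensor and $\rho$ the density. Outside a compact set the medium is Love's model: a known homogeneous crust over a known homogeneous mantle. The unknown heterogeneity lies in the crust. We impose no smallness, no slow lateral variation and no condition on rays.

De Hoop, Iantchenko, van der Hilst and Zhai [8, 9] recover a depth profile of the *S*-wave speed from the semiclassical spectrum of Love or Rayleigh waves, in the latter case for a constant Poisson ratio. The results of [2, 6, 7] also concern functions of depth. In three dimensions, scattered surface waves have been inverted in the Born approximation [20, 22].

For scalar waves in open stratified media, the uniqueness theorems of [4, 14, 23] use the radiating part of the scattering matrix. Watanabe [23] asks, for a scalar model at one energy, whether the surface-to-surface block is enough. We treat the elastic system on a frequency band. To our knowledge, Theorem 2.4 is the first global uniqueness theorem for a three-dimensional elastic medium in which both the incident and the recorded waves are surface waves.

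In closed waveguides, continuation in frequency turns propagating modes into a complete family [13, 15]. In an open half space the guided modes miss the radiating spectrum, and we are given only four of them. We continue them in pairs, through the upper half plane of frequencies, into infinitely many leaky modes, and then apply a theorem of Carlson type. That different eigenvalues can be branches of one analytic function is an old idea [3]. Our use of a limit curve at infinity is in the spirit of Knörrer and Trubowitz [16].

The last step, from boundary data to coefficients, is a theorem of Diao, Dong, Durdiev and Zhou [11], which follows the static results [12, 21]. The argument gives no stability estimate.

Section 2 describes the data, states the results and treats the simpler case of Love waves. Section 3 derives quantization rules for Rayleigh waves at complex frequencies. Section 4 proves the theorems. The appendix contains two supporting calculations.

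## 2. Description of the scattered surface waves

### 2.1. Media, plane waves and the data

**Assumption 2.1.** The reference medium is isotropic, with constant parameters $(\lambda_0,\mu_0,\rho_0)$ for $z<1$ and $(\lambda_I,\mu_I,\rho_I)$ for $z>1$. Both triples satisfy $\mu>0$, $3\lambda+2\mu>0$, $\rho>0$. The densities and the *P*, *S* and Rayleigh speeds of the two materials satisfy

$$
\rho_0<\rho_I,\qquad c_P<c_{P,I},\qquad c_S<c_{S,I},\qquad c_R<c_{R,I}.
$$

**Assumption 2.2.** The media $(C_m,\rho_m)$, $m=1,2$, are real, bounded, measurable and uniformly positive, and $C_m$ has the usual symmetries. They equal the reference medium outside a compact convex set $K\subset\{0\le z<1\}$.

Fix a cylinder $U=\{|x|<r,\ 0\le z<d\}\supset K$ with $d<1$. The index $m=0$ denotes the reference medium, and all pairings are bilinear. Put

$$
Q_m(u,v)=\int_X C_m\varepsilon(u):\varepsilon(v)-\omega^2\rho_m\,u\cdot v .
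$$

By Korn's inequality and the spectral theorem, $Q_m$ has an inverse $G_m(\omega):H^1(X)'\to H^1(X)$, holomorphic in $\mathbb C_+=\{\operatorname{Im}\omega>0\}$. Its norm is $O(|\omega|^2)$ for $\operatorname{Im}\omega\ge1$.

The difference $V_m=Q_m-Q_0$ is supported in $K$. An incident wave $u$ produces the scattered wave $u_m^{sc}=-G_mV_mu$. On $H^1(U)$ we define the symmetric forms

$$
T_m(u,v)=\langle V_mu,v\rangle-\langle V_mv,G_mV_mu\rangle,\qquad B=T_1-T_2 .
$$

The form $B$ is holomorphic in $\mathbb C_+$ and polynomially bounded for $\operatorname{Im}\omega\ge1$. The resolvent identity gives

$$
\langle f,u_2^{sc}-u_1^{sc}\rangle=B(u,G_0f),\qquad \langle f',(G_2-G_1)f\rangle=B(G_0f,G_0f'). \tag{2.1}
$$

For a direction $\theta\in S^1$ and a wave number $k=\omega p$, the traction-free plane waves in the reference layer are spanned by

$$
\Psi=e^{ik\theta\cdot x}\cos(\kappa z)\,\theta^\perp,\qquad
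\Phi_j=e^{ik\theta\cdot x}\big(r_{j1}(z)\theta+ir_{j2}(z)e_z\big),\quad j=1,2 .
$$

Here $\kappa^2=\omega^2/c_S^2-k^2$, and the displacement–traction vector $r_j(z)\in\mathbb C^4$ is the $j$th column of $e^{\omega zA}$, where [1]

$$
A=\begin{pmatrix}0&p&\frac1{\mu_0}&0\\ -\frac{p\lambda_0}{\lambda_0+2\mu_0}&0&0&\frac1{\lambda_0+2\mu_0}\\ \frac{4\mu_0(\lambda_0+\mu_0)}{\lambda_0+2\mu_0}p^2-\rho_0&0&0&\frac{p\lambda_0}{\lambda_0+2\mu_0}\\0&-\rho_0&-p&0\end{pmatrix}.
$$

A *surface wave* is such a plane wave, with $\omega,k>0$, whose continuation into $z>1$ decays. We write $\mathsf L_0,\mathsf L_1,\dots$ for the Love modes. At high frequencies, $\mathsf R_0$ is the fundamental Rayleigh mode, whose phase velocity tends to $c_R$, and $\mathsf R_n$ is an overtone with $\kappa=\pi n+O(1)$. These modes are constructed below and are analytic in $\omega$.

Let the mode $u$ be incident in direction $\theta'$. The *amplitude* of the outgoing mode $v$ in direction $\theta$ is $T_m(u_{\theta'},v_{-\theta})$, with $G_m$ evaluated at $\omega+i0$. Up to a known normalization, this is the usual expression for the coefficient of the cylindrical wave $|x|^{-1/2}e^{ik|x|}$ [19, 22]. The following lemma, proved in Appendix A.1, makes sense of the limit.

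**Lemma 2.3.** *Let $f,g$ be $H^1(X)'$-valued and holomorphic near an interval $I\subset(0,\infty)$. For almost every $\omega\in I$, the limit of $\langle g(\omega),G_m(\omega+i\epsilon)f(\omega)\rangle$ as $\epsilon\downarrow0$ exists and equals the nontangential limit at $\omega$ of the holomorphic function $\langle g,G_mf\rangle$.*

### 2.2. Uniqueness theorems

Let $I$ be a nonempty open interval and let $\Theta,\Theta'\subset S^1$ be infinite sets. We consider two hypotheses.

**(S) Equal scattering data.** For each $(\theta,\theta')\in\Theta\times\Theta'$ and almost every $\omega\in I$, the two media have the same three amplitudes

$$
\mathsf L_0\to\mathsf L_n,\qquad \mathsf L_0\to\mathsf R_0,\qquad \mathsf R_0\to\mathsf R_n .
$$

**(A) Equal array data.** There is a nonempty open set $\Gamma\subset\partial X$ containing $K\cap\partial X$ with the following property. For the incident modes $\mathsf L_0$ and $\mathsf R_0$, each $\theta'\in\Theta'$ and each $f\in C_c^\infty(\Gamma;\mathbb C^3)$, we have $\langle f,u_1^{sc}\rangle=\langle f,u_2^{sc}\rangle$ for almost every $\omega\in I$.

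If $K$ is buried, then $\Gamma$ may be any patch, however small or distant.

**Theorem 2.4.** *There are $n$ and $\omega_*$, depending only on the reference medium, such that the following holds for every $I\subset(\omega_*,\infty)$. Let both media be isotropic and smooth in $\{0\le z<1\}$. Suppose that either (S) holds and $K\cap\partial X=\emptyset$, or (A) holds. Then*

$$
(\lambda_1,\mu_1,\rho_1)=(\lambda_2,\mu_2,\rho_2).
$$

Under (S), three functions of three variables thus determine three functions of three variables. The main step needs neither smoothness nor isotropy, and it does not use [11].

**Theorem 2.5.** *With the same $n$, $\omega_*$ and $I$, each of (S) and (A) implies that $G_1(\omega)f=G_2(\omega)f$ in $X\setminus K$, for all $\omega\in\mathbb C_+$ and all $f\in H^1(X)'$ with compact support disjoint from $K$.*

### 2.3. The case of Love waves

For $M\ge1$ let

$$
D(M)=\{\omega:\operatorname{Im}\omega>M+|\omega|^{1/2}\}.
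$$

A family $v(\omega)\in H^1(U)$ is *tame on $D(M)$* if it is holomorphic there and $\|v(\omega)\|\le e^{C\operatorname{Im}\omega}$. It is *tame* if this holds for some $M$. Powers of $|\omega|$ are absorbed in this bound.

For fixed $f$, the family $G_0f$ is tame. So are $\Psi,\Phi_1,\Phi_2$ for fixed real $k$, because their vertical wave numbers are $\pm\omega/c_P+O(|\omega|^{-1})$ and $\pm\omega/c_S+O(|\omega|^{-1})$.

**Lemma 2.6.** *Let $h$ be holomorphic in $D(M)$, with $|h(\omega)|\le \exp(\tau|\operatorname{Re}\omega|+C\operatorname{Im}\omega)$. Suppose that, in a fixed vertical strip, $h$ has at least $\tau'\sigma/\pi-O(1)$ zeros with $\operatorname{Im}\omega\le\sigma$, counted with multiplicity. If $\tau'>\tau$, then $h=0$.*

*Proof.* For large $M'$, the map $\omega=i(\zeta+M'(1+\zeta)^{1/2})$ sends $\operatorname{Re}\zeta\ge0$ injectively into $D(M)$. Its image contains the far part of the strip, where $\zeta=(1+o(1))\operatorname{Im}\omega$. As a function of $\zeta$, $h$ has exponential type, and $\log|h|\le(\tau+o(1))|\zeta|$ on the imaginary axis. If $h\ne0$, Carleman's formula [18] in the half disc of radius $R$ gives $\tau'\log R\le(\tau+o(1))\log R$, a contradiction. ∎

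Put $\vartheta=\mu_0/\mu_I<1$ and $\delta=(c_S^{-2}-c_{S,I}^{-2})^{1/2}$. The continuation of $\Psi$ decays at the rate $\vartheta\kappa\tan\kappa$ in the substrate when this number is positive and

$$
\omega=\delta^{-1}\kappa\,(1+\vartheta^2\tan^2\kappa)^{1/2}. \tag{2.2}
$$

The mode $\mathsf L_j$ corresponds to $j\pi<\kappa<(j+\frac12)\pi$.

On $\mathsf L_0$, the right side of (2.2) continues with a simple pole at $\kappa=\pi/2$. Hence $\kappa$ is a bounded holomorphic function of $\omega$ near $\infty$, and $k=\omega/c_S+O(|\omega|^{-1})$. In particular, *$\mathsf L_0$ is holomorphic for large $|\omega|$ and tame.*

An identity such as $B(\mathsf L_j,v)=0$ will mean vanishing for all directions of the mode, and for all $\omega\in\mathbb C_+$ near some real interval.

**Proposition 2.7.** *For each $M\ge0$ there is $j_0(M)$, with $j_0(0)=0$, such that the following holds. Let $v$ be tame and holomorphic in $\mathbb C_+\cap\{|\omega|>M\}$. If $B(\mathsf L_j,v)=0$ for one $j\ge j_0(M)$, then $B(\Psi,v)=0$ for all $k$ and $\theta$.*

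*Proof.* Let $\tanh y_0=\vartheta$. With the principal root, (2.2) is holomorphic in $\operatorname{Im}\kappa>0$ off the slits $(l+\frac12)\pi+i(0,y_0]$. In each half strip

$$
l\pi<\operatorname{Re}\kappa<(l+\tfrac12)\pi,\qquad \operatorname{Im}\kappa>0,\qquad l\ge0,
$$

the numbers $\kappa$, $\tan\kappa$ and the root lie in the open first quadrant, so $\omega\in\mathbb C_+$. Consecutive half strips can be joined at large height, where $\omega\sim\delta^{-1}(1-\vartheta^2)^{1/2}\kappa$ is also in $\mathbb C_+$.

Away from the upper ends of the slits, $|\omega|\ge c|\kappa|$. For $j\ge j_0(M)$, the identity $B(\Psi,v)=0$ therefore continues along (2.2) to every point $\kappa=(l+\frac12)\pi+iy$ with $l\ge j$ and $y_0/3<y<y_0/2$, approached from the left. The sign of $k$ is immaterial, since it can be absorbed in $\theta$.

At these points, with $\beta=\delta(\vartheta^2\coth^2y-1)^{-1/2}$,

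$$
\omega=\beta^{-1}\big(i(l+\tfrac12)\pi-y\big),\qquad p^2=c_S^{-2}+\beta^2 .
$$

For this fixed real $p$, the profile of $\Psi$ is $\cosh(\omega\beta z)$. Lemma 2.6 applies to $B(\Psi,v)$ with $\tau=d\beta$ and $\tau'=\beta$. So $B(\Psi,v)$ vanishes for an interval of values of $p$, and it is entire in $p$. ∎

## 3. Bohr–Sommerfeld quantization at complex frequencies

### 3.1. The Rayleigh determinant

Let $\Pi$ be the Riemann surface of points $\mathbf p=(p,\alpha,\beta,\alpha_I,\beta_I)$ with nonzero entries and

$$
\alpha^2=p^2-c_P^{-2},\quad \beta^2=p^2-c_S^{-2},\quad \alpha_I^2=p^2-c_{P,I}^{-2},\quad\beta_I^2=p^2-c_{S,I}^{-2}.
$$

Each entry is a local coordinate. With $g=2\mu_0p^2-\rho_0$, the vectors

$$
P(\alpha)=(p,-\alpha,2\mu_0p\alpha,-g),\qquad S(\beta)=(\beta,-p,g,-2\mu_0p\beta)
$$

are eigenvectors of $A$ with eigenvalues $\alpha$ and $\beta$. Let $P_I,S_I$ be the corresponding vectors for the substrate, with eigenvalues $-\alpha_I,-\beta_I$. They span a Lagrangian plane for the form

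$$
[s,t]=s_1t_3+s_2t_4-s_3t_1-s_4t_2 .
$$

Set $a=\omega\alpha$ and $b=\omega\beta$. In Appendix A.2 we show that a nonzero combination of $r_1(1),r_2(1)$ lies in this plane exactly when

$$
F(\omega,\mathbf p)=f_{\mathbf p}(a,b):=\sum_{\epsilon,\epsilon'=\pm}\epsilon\epsilon'\,W_{\epsilon\epsilon'}\,e^{\epsilon a+\epsilon'b}-2W_0=0. \tag{3.1}
$$

The coefficients are polynomials in the entries of $\mathbf p$. We have $W_{++}=\mathcal R\mathcal S$, where $\mathcal R=g^2-4\mu_0^2p^2\alpha\beta$ is the Rayleigh function and $\mathcal S$ is the Stoneley function. The subscripts $\epsilon,\epsilon'$ indicate the substitution $(\alpha,\beta)\mapsto(\epsilon\alpha,\epsilon'\beta)$. The function $F$ is odd in $\alpha$ and in $\beta$, so we may change these two signs freely.

To every $(\omega,\mathbf p)$ and every direction we attach the plane wave

$$
Y=[r_2(1),P_I]\,\Phi_1-[r_1(1),P_I]\,\Phi_2. \tag{3.2}
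$$

It is holomorphic in $(\omega,\mathbf p)$ and does not depend on the signs of $\alpha,\beta$. At a Rayleigh surface wave, $Y$ is a multiple of that wave. We use it to represent the Rayleigh modes; we never need the multiple to be nonzero.

Call $\mathbf p$ *regular* if all four $W_{\epsilon\epsilon'}$ are nonzero and $df_{\mathbf p}\ne0$ on the curve $\mathcal C_{\mathbf p}=\{f_{\mathbf p}=0\}\subset\mathbb C^2$. The next lemma is also proved in Appendix A.2.

**Lemma 3.1.** *All but finitely many points of $\Pi$ are regular. If $\mathbf p$ is regular, then $\mathcal C_{\mathbf p}$ is connected.*

### 3.2. One standing wave

Put $\gamma=(c_S^{-2}-c_P^{-2})^{1/2}$. Then $a^2-b^2=\gamma^2\omega^2$, and so

$$
\operatorname{Re}a\operatorname{Im}a-\operatorname{Re}b\operatorname{Im}b=\gamma^2\operatorname{Re}\omega\operatorname{Im}\omega. \tag{3.3}
$$

On a compact set of regular points, every zero of $f_{\mathbf p}$ satisfies

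$$
\min(|\operatorname{Re}a|,|\operatorname{Re}b|)\le C_0, \tag{3.4}
$$

since otherwise one term of (3.1) dominates. We say that a zero has *type S* if $|\operatorname{Re}b|\le|\operatorname{Re}a|$, and *type P* otherwise. After making the larger real part positive, (3.1) gives the quantization rules

$$
\text{S: }\ e^{2b}=\frac{W_{+-}}{W_{++}}+O(e^{-\operatorname{Re}a}),\qquad
\text{P: }\ e^{2a}=\frac{W_{-+}}{W_{++}}+O(e^{-\operatorname{Re}b}). \tag{3.5}
$$

**Lemma 3.2.** *Let $w(t)$, $0\le t\le1$, be a path in $\{\operatorname{Re}w\ge0,\ \operatorname{Im}w>0\}$. Let $\mathbf p(t)$ be a path of regular points along which $w\beta$ is an imaginary constant. Then there is $C_1$ with the following property.*

*Suppose that $\omega_n(t)$ are paths with $\omega_n/n\to w$ uniformly and $\operatorname{Re}\omega_n\ge C_1$, and that $(\omega_n(0),\mathbf p_n)$ are zeros of type S with $\mathbf p_n\to\mathbf p(0)$. For large $n$, these zeros are simple in $\mathbf p$ and continue holomorphically in $\omega$ along $\omega_n(t)$. Both $\operatorname{Re}b$ and the change in $b$ stay bounded, and the points of $\Pi$ converge uniformly to $\mathbf p(t)$.*

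*The constant $C_1$ depends only on a compact set of regular points containing those $\mathbf p(t)$ for which $\operatorname{Re}w(t)=0$. The same statement holds for type P, with $\alpha,a$ in place of $\beta,b$.*

*Proof.* As long as the point of $\Pi$ is close to $\mathbf p(t)$, (3.3) gives $\max(|\operatorname{Re}a|,|\operatorname{Re}b|)\ge c\operatorname{Re}\omega$. This is large by the choice of $C_1$ where $w$ is near the imaginary axis, and it tends to infinity elsewhere. By (3.4) the type cannot change, and the error in (3.5) is small.

At fixed $\omega$, moving $b$ by $O(1)$ moves $a$ by $O(1)$ and $\mathbf p$ by $O(1/n)$. By Rouché's theorem, the zero is simple and is the only one in a $b$-disc of fixed radius. Moreover, $b-\frac12\log(W_{+-}/W_{++})$ stays close to one point of $i\pi\mathbb Z$.

Thus $b$ changes by $O(1)$, and $\beta=b/\omega$ stays within $o(1)$ of $\beta(t)$. This closes the continuity argument. ∎

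Near grazing incidence the same rules hold on a whole domain $D(M)$.

**Lemma 3.3.** *There is $C_2$ such that the following holds for large $q$ and $n$.*

*(i) Every zero of $F$ with $\omega\in D(C_2q)$ and $q/2\le|a|\le2q$ lies on a branch that is holomorphic in all of $D(C_2q)$. On this branch $Y$ is tame on $D(C_2q)$.*

*(ii) There is a branch $\mathsf R_n$, holomorphic in $-iD(C_2\pi n)$, with $b=i\pi n+O(1)$. For real $\omega$ it is a surface wave.*

*Proof.* (i) On each sheet near $\alpha=0$, the other entries of $\mathbf p$ are even holomorphic functions of $\alpha$. Hence $\varrho=W_{-+}/W_{++}$ is holomorphic and nonzero at $\alpha=0$, and $|W_{++}|\ge c|\alpha|^N$.

The one exception to evenness is the case $c_P=c_{S,I}$, where $\beta_I=\pm\alpha$. The argument then still applies to the factor $\mathcal R$. By (A.1), both $\mathcal S_{\pm+}$ tend to $\rho_0\rho_I\alpha_I\beta-p^2g_3^2$, which has nonzero imaginary part. So the conclusion is the same.

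Let $q/4\le|a|\le4q$ and $\omega\in D(C_2q)$, with $C_2$ large. Then $\alpha$ is small, and we can choose the sign of $b$ so that

$$
b=-i\gamma\omega+O(q^2/|\omega|),\qquad k=\pm\omega/c_P+O(q^2/|\omega|).
$$

In particular $\operatorname{Re}b\ge4q+\gamma|\omega|^{1/2}$. Equation (3.1) becomes

$$
e^{2a}=\varrho(a/\omega)+O\big(|\omega|^Ne^{-\gamma|\omega|^{1/2}}\big).
$$

All its solutions are close to values of $\frac12\log\varrho(0)$. By Rouché's theorem there is exactly one near each such value, for every $\omega\in D(C_2q)$. This gives the branch.

Along it, $\operatorname{Re}a$ is bounded and $|\operatorname{Re}b|+|\operatorname{Im}k|\le C\operatorname{Im}\omega$. The eigenprojections of $A$ grow at most like a power of $|\alpha|^{-1}\le|\omega|$. Hence $Y$ is tame.

(ii) Exchange the roles of $a$ and $b$, and work near $\beta=0$ on the sheet where $p,\alpha,\alpha_I,\beta_I>0$. Now $\varrho(0)=\pm1$, so the Rouché discs are centered on the imaginary axis. For real $\omega$, the zeros are symmetric under $b\mapsto-\bar b$. Uniqueness makes $b$ imaginary. Then $p$ is real and $\alpha_I,\beta_I>0$. ∎

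### 3.3. The fundamental mode

Let $p_R=1/c_R$. For real $p$ near $p_R$ we take all entries of $\mathbf p$ positive.

**Lemma 3.4.** *For $|\arg\omega|\le\pi/4$ and large $|\omega|$, there is exactly one zero of $F$ with $p$ near $p_R$. For real $\omega$ it is a surface wave, the mode $\mathsf R_0$.*

*There are also $\epsilon_0>0$, a positive continuous function $\nu$ on $[p_R,p_R+\epsilon_0]$, and continuous paths $\omega_j(p)$ of simple zeros of $F(\cdot,\mathbf p)$, for $p_R<p\le p_R+\epsilon_0$, such that*

$$
\nu(p)\,\omega_j(p)=2\pi ij-\log(p-p_R)+O(1) \tag{3.6}
$$

*uniformly in $j\in\mathbb N$. Each path lies on $\mathsf R_0$ when $p$ is close enough to $p_R$.*

*Proof.* The zero of $\mathcal R$ at $p_R$ is simple, as is classical. We claim that $\mathcal S(p_R)\neq0$. Otherwise two welded half spaces of the two materials would carry an interface wave of speed $c_R$. For such a wave, strain energy minus kinetic energy, summed over the two sides, is zero.

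The Rayleigh wave is the bottom of the spectrum of a free half space at fixed $k$. So the upper side contributes a nonnegative amount. Since $c_R<c_{R,I}$, the lower side contributes a positive amount unless the wave vanishes there, and then it vanishes everywhere. This proves the claim, and $W_{++}$ has a simple zero at $p_R$.

Now write

$$
e^{-a-b}F=W_{++}(p)+\sum_{l=1}^4c_l(p)e^{-\nu_l\omega},\qquad(\nu_l)=(2\beta,\ \alpha+\beta,\ 2\alpha,\ 2\alpha+2\beta).
$$

Rouché's theorem and conjugation symmetry give the first assertion.

At $\omega=0$, the function $F$ vanishes only if the substrate carries a Rayleigh wave of slowness $p$. So $F(0,\mathbf p)\neq0$ at $p_R$, and some $c_l(p_R)$ is nonzero. Take the first such $l$ and put $\nu=\nu_l$. The earlier coefficients are $O(p-p_R)$. For real $p\to p_R$ and $\operatorname{Re}\omega\to\infty$, uniformly in $\operatorname{Im}\omega$, the equation reads

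$$
(p-p_R)\big(W_{++}'(p_R)+o(1)\big)+e^{-\nu\omega}\big(c_l(p_R)+o(1)\big)=0 .
$$

Rouché's theorem in $\omega$ gives (3.6). As $p\downarrow p_R$, the path enters the sector $|\arg\omega|\le\pi/4$, where uniqueness identifies it with $\mathsf R_0$. ∎

### 3.4. Two standing waves

Call a regular point *oscillatory* if $p$ is real and $|p|>1/c_S$. We then take $\alpha>\beta>0$. A sequence of zeros $(\omega_n,\mathbf p_n)$ is *vertical* if:

- $\operatorname{Im}\omega_n\to\infty$;
- $\mathbf p_n$ tends to an oscillatory point $\mathbf p_*$;
- $\operatorname{Re}a_n$ and $\operatorname{Re}b_n$ are bounded.

By (3.3) and (3.4), the third condition can be replaced by boundedness of $\operatorname{Re}\omega_n$. For a fixed regular $p\in(p_R,p_R+\epsilon_0]$, the zeros $\omega_j(p)$ form a vertical sequence.

Near a vertical sequence we use $(a,b)$ as coordinates. Then $\gamma\omega=(a^2-b^2)^{1/2}$, and $\mathbf p$ is a function of $a/b$. Choose $\Lambda_n\in(2\pi i\mathbb Z)^2$ at bounded distance from $(a_n,b_n)$. The frequency $\omega(\Lambda_n)$ is imaginary. Locally uniformly on $\mathbb C^2$,

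$$
F(\Lambda_n+\cdot)\to f_{\mathbf p_*},\qquad \omega(\Lambda_n+\cdot)-\omega(\Lambda_n)\to\ell,\qquad \ell(a,b)=\frac{\alpha_*a-\beta_*b}{\gamma^2}. \tag{3.7}
$$

**Proposition 3.5.** *Given a vertical sequence, the following holds for all large $n$. Let $v$ be tame on $D(\frac12\operatorname{Im}\omega_n)$. If $B(Y,v)$ vanishes on the curve $F=0$ near $(\omega_n,\mathbf p_n)$, then $B(\Phi_1,v)=B(\Phi_2,v)=0$ for all $k$, in the direction of $Y$. The threshold for $n$ does not depend on $v$, $B$ or $U$.*

*Proof.* Fix a compact interval $\mathcal I$ of oscillatory points around $\mathbf p_*$.

*Step 1: connecting the zeros.* For each $R$ there is $R'$ with the following property. If $\sigma\ge R'$ and $\mathbf p\in\mathcal I$, then any two zeros within distance $R$ of $i\sigma(\alpha,\beta)$ are joined by a path in $\{F=0,\ dF\neq0\}$ within distance $R'$ of that point.

Indeed, a sequence of counterexamples with $R'\to\infty$ has a subsequence for which (3.7) holds, with some limit point in $\mathcal I$, and for which the two translated zeros converge. By Lemma 3.1, their limits are joined by a compact path in a smooth curve. By the implicit function theorem this path persists along the subsequence, a contradiction.

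The ratio $\alpha/\beta$ is strictly monotone on $\mathcal I$. So for large $n$ we can write $(\operatorname{Im}a_n,\operatorname{Im}b_n)=\sigma(\alpha,\beta)$, with $\mathbf p\in\mathcal I$ and $\sigma=\operatorname{Im}\omega_n+O(1)$. Fix this $\mathbf p$.

The function $F(\cdot,\mathbf p)$ is an exponential sum with real exponents. The extreme ones, $\pm(\alpha+\beta)$, have nonzero coefficients. Its zeros therefore lie in a vertical strip, and a part of the strip of height $s$ contains $(\alpha+\beta)s/\pi+O(1)$ of them [18]. These bounds are uniform on $\mathcal I$.

By steps of bounded length, all zeros with $\operatorname{Im}\omega\ge\sigma$ are thus joined to $(\omega_n,\mathbf p_n)$. The paths stay over $D(\frac12\operatorname{Im}\omega_n)$. Hence $h(\omega,p')=B(Y(\omega,\mathbf p'),v(\omega))$ vanishes on the curve $F=0$ near each of these zeros.

*Step 2: growth.* Suppose $h\ne0$, and let $h_l(\omega)(p'-p)^l$ be the first nonzero term of its Taylor series at $p$. Near each of the above zeros, $h/(p'-p)^l$ also vanishes on the smooth curve, so it is divisible by $F$. Therefore $h_l$ vanishes there with at least the multiplicity of $F(\cdot,\mathbf p)$.

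Expand (3.2) in eigenvectors of $A$. Terms that contain the same eigenvector twice cancel. The remaining terms carry the factors $e^{\omega(\nu+z\nu')}$, with distinct $\nu,\nu'\in\{\pm\alpha,\pm\beta\}$. For $0\le z\le d$ we have $|\nu+z\nu'|\le\alpha+d\beta$. Derivatives in $p$ only add powers of $\omega$, so

$$
|h_l(\omega)|\le\exp\big((\alpha+d\beta)|\operatorname{Re}\omega|+C\operatorname{Im}\omega\big).
$$

Since $d<1$, Lemma 2.6 with $\tau'=\alpha+\beta$ gives $h_l=0$. This contradiction shows that $h=0$.

*Step 3: both polarizations.* Write $Y=Y_0+\alpha_IY_1$ with $Y_0,Y_1$ entire in $p$. Continuation around $p=1/c_{P,I}$ gives $B(Y_0,v)=B(Y_1,v)=0$. The determinant of the coefficients of $Y_0,Y_1$ in the basis $\Phi_1,\Phi_2$ is entire in $(\omega,p)$. It is not identically zero, because at $\omega=0$

$$
Y=(\rho_I-2\mu_Ip^2)\,\Phi_1+2\mu_Ip\,\alpha_I\,\Phi_2 .
$$

The assertion follows. ∎

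Continuing $\mathsf R_0$ along (3.6), with $j$ large, gives the counterpart of Proposition 2.7.

**Corollary 3.6.** *Let $v$ be tame and holomorphic in $\mathbb C_+\cap\{|\omega|>M\}$ for some $M$. If $B(\mathsf R_0,v)=0$, then $B(\Phi_1,v)=B(\Phi_2,v)=0$ for all $k$ and $\theta$.*

## 4. Unique recovery of $\lambda$, $\mu$ and $\rho$ from surface waves

### 4.1. Separation of two Rayleigh modes

Corollary 3.6 does not cover the amplitude $\mathsf R_0\to\mathsf R_n$, because neither mode has been continued to a domain $D(M)$. The two modes share their frequency, so moving one of them moves the other. We construct a path along which the first becomes tame while the second becomes vertical.

Throughout, the first zero moves in the smooth part of $F=0$, and the second is continued as a holomorphic function of $\omega$. The value of $B$ on the two waves is then holomorphic along the path, so its vanishing is preserved.

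**Lemma 4.1.** *Let $\mathbf p_*$ be oscillatory. A compact path in $\mathbb C$ lifts through $\ell:\mathcal C_{\mathbf p_*}\to\mathbb C$ from any noncritical point above its initial point, provided that it meets no critical value afterwards.*

*Proof.* We need only exclude escape to infinity. On a line $(a_0,b_0)+s(\beta_*,\alpha_*)$, where $\ell$ is constant, $f_{\mathbf p_*}$ is an exponential sum in $s$ with real exponents and nonzero extreme coefficients. Its zeros lie in a vertical strip, locally uniformly in the line.

Choose a horizontal segment across the strip on which the sum does not vanish. By almost periodicity, the sum is uniformly bounded below on arbitrarily high and arbitrarily low translates of this segment. The same bound, halved, holds for all nearby lines. A lift cannot cross these segments, so it stays bounded. ∎

**Proposition 4.2.** *For a sequence of integers $n\to\infty$, the pair $(\mathsf R_0,\mathsf R_n)$ can be continued within $\mathbb C_+$ to a frequency $\omega_n$ with the following outcome. The continuations of $\mathsf R_n$ form a vertical sequence $(\omega_n,\mathbf p_n)$. The continuation of $\mathsf R_0$ lies on a branch for which $Y$ is tame on $D(\frac12\operatorname{Im}\omega_n)$.*

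*Proof.* *Step 1: to the imaginary axis.* Choose $w_0>0$ with $8C_2\alpha(p_R)w_0<\pi/\gamma$. We also require that $\beta=i\pi/w$ give only regular points for $w\in iw_0+[0,\infty)$. This excludes finitely many values of $w_0$.

Choose $j=j(n)$ with $2\pi j/n\to w_0\nu(p_R)$. Move $\mathsf R_0$ along (3.6), starting where $\operatorname{Re}\omega$ is a large multiple of $n$, so that both modes are defined. Stop at a regular point $\mathbf p_1$ with $p_1$ close to $p_R$.

After reparametrization, $\omega/n$ converges to a horizontal segment ending at $iw_0$, followed by a short path on the imaginary axis ending at

$$
iw_1=iw_0\,\nu(p_R)/\nu(p_1).
$$

On the whole path, $\operatorname{Re}\omega\ge c|\log(p_1-p_R)|$. For $p_1$ close enough to $p_R$, Lemma 3.2 therefore continues $\mathsf R_n$ along it, with $b=i\pi n+O(1)$. We may also assume that $q=\alpha(p_1)w_1$ satisfies $2C_2q<\pi/\gamma$.

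At the end, $\operatorname{Re}\omega$ is bounded, so both sequences of zeros are vertical. Their limits are $\mathbf p_1$ and a point $\mathbf p'$ with

$$
w_1\beta'=\pi,\qquad w_1\alpha'=q':=(\pi^2+\gamma^2w_1^2)^{1/2}.
$$

*Step 2: choice of the last path.* Choose $w_2$ with $2C_2q<w_2<\pi/\gamma$, and a path $w(t)$ from $iw_1$ to $iw_2$ through the open first quadrant. Consider the three paths in $\Pi$ defined by

$$
w\alpha=iq\ \text{ from }\mathbf p_1,\qquad w\beta=i\pi\ \text{ from }\mathbf p',\qquad w\alpha=iq'\ \text{ from }\mathbf p'.
$$

By avoiding finitely many values of $w$, we make all their points regular. The last two end at oscillatory points; for the third one this follows from $\beta^2=q'^2/w_2^2-\gamma^2>0$. Let $C_1$ be the largest of the three constants given by Lemma 3.2.

*Step 3: conversion from S to P.* Apply (3.7) to both vertical sequences of Step 1, and pass to a subsequence along which the translated zeros converge. We obtain initial points on $\mathcal C_{\mathbf p_1}$ and $\mathcal C_{\mathbf p'}$, and linear forms $\ell$ and $\ell'$. The second point is noncritical for $\ell'$, by Hurwitz's theorem and the disc of fixed radius in the proof of Lemma 3.2.

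By (3.1) and (3.4), the curve $\mathcal C_{\mathbf p_1}$ contains points with $\operatorname{Re}a$ bounded and $\operatorname{Re}b\to-\infty$. At these points $\operatorname{Re}\ell\to+\infty$. Since the curve is connected, we can join the initial point to a point of type P with $\operatorname{Re}\ell>C_1$.

The form $\ell'$ has only countably many critical values on $\mathcal C_{\mathbf p'}$. Choose the path to avoid the corresponding countable subset of $\mathcal C_{\mathbf p_1}$. Lemma 4.1 then gives a path of noncritical points in $\mathcal C_{\mathbf p'}$ along which $\ell'$ has the same increments as $\ell$.

Both paths are compact. By (3.7) and the implicit function theorem, for large $n$ they are approximated by a continuation of our two zeros at a common frequency. This frequency moves by $O(1)$ and ends with $\operatorname{Re}\omega>C_1$. The first zero now has type P. The second may have either type, which we fix by passing to a further subsequence.

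*Step 4: to grazing incidence.* Add $n(w(t)-iw_1)$ to the frequency reached in Step 3. By Step 2 and Lemma 3.2, both zeros continue along this path. At its end, $\omega_n/n\to iw_2$ and $\operatorname{Re}\omega_n$ is bounded. So the second zeros form a vertical sequence.

The first zero has $|a|=(q+o(1))n$. Since $w_2>2C_2q$,

$$
\omega_n\in D(\tfrac12\operatorname{Im}\omega_n)\subset D(C_2qn)
$$

for large $n$. Lemma 3.3(i) completes the proof. ∎

We now fix $n$ in this sequence so large that Proposition 3.5 applies at $(\omega_n,\mathbf p_n)$, and that Proposition 2.7 applies with $j=n$ and $v=\mathsf L_0$. We then fix $\omega_*$ so large that $\mathsf L_0$ is holomorphic for $|\omega|>\omega_*$, that $\mathsf L_n$ exists for real $\omega>\omega_*$, and that $\mathsf R_0,\mathsf R_n$ are holomorphic for $|\omega|>\omega_*$, $|\arg\omega|<\pi/4$. These choices involve only the reference medium.

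### 4.2. Recovery of the Green's function

*Proof of Theorem 2.5.* We use the Luzin–Privalov theorem [17]: a holomorphic function with nontangential limit zero on a boundary set of positive measure vanishes. Together with Lemma 2.3, (2.1) and analyticity in the directions, it turns the hypotheses into

$$
\begin{aligned}
\text{(S):}&\quad B(\mathsf L_n,\mathsf L_0)=B(\mathsf R_0,\mathsf L_0)=B(\mathsf R_n,\mathsf R_0)=0,\\
\text{(A):}&\quad B(\mathsf L_0,G_0f)=B(\mathsf R_0,G_0f)=0\quad\text{for } f\in C_c^\infty(\Gamma).
\end{aligned}
$$

We record two facts.

*Superposition.* Let $f\in C_c^\infty(\{z>d\})$. The Fourier transform in $x$ writes $G_0f|_U$ as an integral of the waves $\Psi,\Phi_1,\Phi_2$ over real wave vectors. The integral converges in $H^1(U)$, because $G_0$ commutes with horizontal derivatives.

*Unique continuation.* For any $f$, the field $(G_1-G_2)f$ solves the homogeneous reference problem outside $K$. Suppose that it vanishes on an open subset of $X\setminus K$, or that its trace vanishes on an open subset of $\partial X\setminus K$. Then it vanishes in $X\setminus K$, by analyticity in each material and Holmgren's theorem at $z=0$ and $z=1$.

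Assume (S). Proposition 2.7 and Corollary 3.6, with $v=\mathsf L_0$, give

$$
B(\Psi,\mathsf L_0)=B(\Phi_j,\mathsf L_0)=0.
$$

Next, continue $B(\mathsf R_n,\mathsf R_0)=0$ as in Proposition 4.2, and apply Proposition 3.5 with $v$ the tame continuation of $\mathsf R_0$. This gives $B(\Phi_j,v)=0$. Keeping the wave number of $\Phi_j$ fixed and returning along the same path, we obtain

$$
B(\Phi_j,\mathsf R_0)=0.
$$

Now use the symmetry of $B$. Take for $v$ the waves $\Psi$ and $\Phi_j$ at a fixed real wave number; they are tame and holomorphic in all of $\mathbb C_+$. Proposition 2.7 with $M=0$ gives $B(\Psi,v)=0$ for all these $v$. Corollary 3.6 gives $B(\Phi_l,v)=0$ for $v=\Phi_j$.

Thus $B$ vanishes on all pairs of plane waves with real wave vectors. By superposition and (2.1),

$$
\langle f',(G_1-G_2)f\rangle=0,\qquad f,f'\in C_c^\infty(\{z>d\}).
$$

Unique continuation, symmetry, and unique continuation again give the theorem.

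Assume (A). Proposition 2.7 and Corollary 3.6, with $v=G_0f$, show that $B(\cdot,G_0f)$ vanishes on all plane waves when $f\in C_c^\infty(\Gamma)$. As before, $(G_1-G_2)f=0$ outside $K$. By symmetry,

$$
(G_1-G_2)f'=0\ \text{ on }\Gamma \tag{4.1}
$$

for every $f'$ with compact support disjoint from $K$. The open set $\Gamma\setminus K$ is nonempty, so unique continuation gives the theorem. ∎

### 4.3. Recovery of the coefficients

We use the following result, stated here for smooth coefficients.

**Theorem 4.3** (Diao, Dong, Durdiev and Zhou [11, Theorem 1.1]). *Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain. Let $(\lambda_m,\mu_m,\rho_m)$, $m=1,2$, be real and smooth on $\overline\Omega$, with $\mu_m>0$, $3\lambda_m+2\mu_m>0$ and $\rho_m>0$. If the two Dirichlet-to-Neumann maps agree at one frequency $\omega>0$ at which both Dirichlet problems are uniquely solvable, then the two triples coincide.*

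*Proof of Theorem 2.4.* Choose a bounded smooth domain $\Omega\subset\{0<z<d\}$ whose closure is a neighborhood of $K$ in $X$. If $K$ is buried, choose $\overline\Omega$ disjoint from $\partial X$. Put $\Sigma=\partial\Omega\cap\{z>0\}$, and let $N_m(\omega)$ be the Neumann-to-Dirichlet maps of $\Omega$ for $\omega\in\mathbb C_+$.

Let $v_1$ solve the first system in $\Omega$ with a traction $h$ supported in $\Sigma$. Take a smooth cutoff $\chi$ on $X$, equal to one near $K$ and supported in $\overline\Omega\setminus\overline\Sigma$. Then $f=Q_1(\chi v_1,\cdot)$ is supported away from $K$, and $G_1f=\chi v_1$. By Theorem 2.5,

$$
v_2=G_2f+(1-\chi)v_1=v_1+(G_2-G_1)f
$$

solves the second system in $\Omega$ with traction $h$, and it equals $v_1$ outside $K$. If $K$ meets the surface, then (A) holds, and the traces also agree on $K\cap\partial X$ by (4.1). Hence

$$
N_1h=N_2h\ \text{ on }\partial\Omega\quad\text{whenever }\operatorname{supp}h\subset\Sigma. \tag{4.2}
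$$

For buried $K$ this says that $N_1=N_2$.

Otherwise, expand $N_m=\sum_j(E_{m,j}-\omega^2)^{-1}\varphi_{m,j}\otimes\varphi_{m,j}$ in real orthonormal Neumann eigenfunctions. By (4.2), the residues at each $E$ agree on $\partial\Omega\times\Sigma$. Within an eigenspace, the traces on $\Sigma$ are linearly independent, by Holmgren's theorem at $\Sigma$ and unique continuation from open sets for the smooth isotropic Lamé system [5].

Equality on $\Sigma\times\Sigma$ therefore shows that the two eigenspaces have the same dimension, and that their bases have the same traces on $\Sigma$ after an orthogonal change of basis. Equality on $\partial\Omega\times\Sigma$ then shows that the traces agree on all of $\partial\Omega$. So again $N_1=N_2$.

This identity continues to every $\omega>0$ outside the Dirichlet and Neumann spectra, and Theorem 4.3 applies. ∎

The Dirichlet-to-Neumann maps also agree at $\omega=0$. The equality of the Lamé parameters therefore follows as well from either of [12, 21].

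## Appendix A. Limiting absorption and the determinant

### A.1. Proof of Lemma 2.3

Put $E=\omega^2$. For fixed $f,g$, the spectral theorem gives

$$
\langle g,G_mf\rangle=\int\frac{d\nu_{f,g}(t)}{t-E},\qquad \int\frac{d|\nu_{f,g}|(t)}{1+t}\le C\|f\|\|g\|.
$$

For holomorphic $f,g$, expand $f=\sum f_j(E-E_0)^j$ and $g=\sum g_l(E-E_0)^l$, with $\|f_j\|,\|g_j\|\le C(2s)^{-j}$ for some $s>0$. In $|E-E_0|<s$, the contribution of $|t-E_0|\ge s$ is holomorphic.

In the remaining part, replace $(E-E_0)^{j+l}$ by $(t-E_0)^{j+l}$. The difference quotients are at most $(j+l)s^{j+l-1}$, so the sum changes by a holomorphic function. Thus $\langle g,G_mf\rangle$ is locally a holomorphic function plus the Cauchy transform of a finite measure. It has nontangential limits almost everywhere [17].

Finally, $\epsilon G_m(\omega+i\epsilon)$ is bounded, and it tends weakly to zero unless $\omega^2$ is an eigenvalue. Freezing $f$ and $g$ at $\omega$ therefore does not change the limit, except on a countable set. ∎

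### A.2. Proof of (3.1) and Lemma 3.1

Put $\Delta=2(\mu_I-\mu_0)$ and

$$
g_1=\rho_I-\Delta p^2,\quad g_2=\rho_0+\Delta p^2,\quad g_3=\rho_I-\rho_0-\Delta p^2,\quad \eta=g_1g_3-\Delta g_2\alpha_I\beta_I .
$$

The boundary conditions on a solution $r(z)$ in the layer say that the vector

$$
\big(-r_4(0),\ r_3(0),\ -[r(1),P_I],\ -[r(1),S_I]\big)
$$

vanishes, where subscripts now denote components. On $e^{az}P(\alpha)$ and $e^{bz}S(\beta)$ this vector equals

$$
\begin{pmatrix}g\\2\mu_0p\alpha\\(g_1\alpha+g_2\alpha_I)e^a\\p(g_3+\Delta\alpha\beta_I)e^a\end{pmatrix},\qquad
\begin{pmatrix}2\mu_0p\beta\\g\\p(g_3+\Delta\beta\alpha_I)e^b\\(g_1\beta+g_2\beta_I)e^b\end{pmatrix}.
$$

The other two columns of the system are obtained by changing the signs of $\alpha,a$ and of $\beta,b$.

The upper minor of the two displayed columns is $\mathcal R$. Their lower minor is $\mathcal Se^{a+b}$, where, using $g_1g_2-\Delta p^2g_3=\rho_0\rho_I$,

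$$
\mathcal S=g_2^2\alpha_I\beta_I-p^2g_3^2+\rho_0\rho_I(\alpha\beta_I+\beta\alpha_I)+(g_1^2-\Delta^2p^2\alpha_I\beta_I)\alpha\beta. \tag{A.1}
$$

The two *P* columns have upper minor $-4\mu_0p\alpha g$ and lower minor $2p\alpha\eta$. The two *S* columns have upper minor $4\mu_0p\beta g$ and lower minor $-2p\beta\eta$. Laplace expansion gives (3.1), with

$$
W_0=8\mu_0p^2g\,\alpha\beta\,\eta .
$$

Determinants of this kind are classical [1]; see [10] for their Riemann surface and the leaky modes.

*The coefficients.* At $p=0$ we have $\mathcal R=\rho_0^2$ and

$$
\mathcal S=(\rho_I\alpha+\rho_0\alpha_I)(\rho_I\beta+\rho_0\beta_I).
$$

This is nonzero for every choice of signs, since $\rho_Ic_{P,I}>\rho_0c_P$ and $\rho_Ic_{S,I}>\rho_0c_S$. So the algebraic functions $W_{\epsilon\epsilon'}$ have finitely many zeros on $\Pi$.

*Smoothness.* Away from these zeros, put $H^2=W_{++}W_{--}$ and $H'^2=W_{+-}W_{-+}$. In suitable translates $s,s'$ of $a+b$ and $a-b$,

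$$
\tfrac12f_{\mathbf p}=H\cosh s-H'\cosh s'-W_0 .
$$

The curve is singular exactly when $W_0=\pm H\pm H'$ for some choice of signs. From the formula for $\mathcal R$ and from (A.1),

$$
\mathcal R_{++}^2=\mathcal R_{+-}^2-16\mu_0^2p^2g^2\alpha\beta,\qquad
\mathcal S_{++}\mathcal S_{--}=\mathcal S_{+-}\mathcal S_{-+}-4p^2\alpha\beta\eta^2 .
$$

Define

$$
J=\frac{16\mu_0^2p^2g^2\alpha\beta}{\mathcal R_{+-}^2},\qquad J_I=\frac{4p^2\alpha\beta\eta^2}{\mathcal S_{+-}\mathcal S_{-+}} .
$$

Then $H^2=H'^2(1-J)(1-J_I)$ and $W_0^2=H'^2JJ_I$. Consequently

$$
\prod_{\pm,\pm}(W_0\pm H\pm H')=H'^4(J-J_I)^2 .
$$

Suppose that $J=J_I$ on a component of $\Pi$. Dividing by $p^2\alpha\beta$ and letting $p\to0$ gives

$$
\rho_0^2\big(\rho_I(\rho_I-\rho_0)-\Delta\rho_0\alpha_I\beta_I\big)^2=4\mu_0^2(\rho_I^2\alpha^2-\rho_0^2\alpha_I^2)(\rho_I^2\beta^2-\rho_0^2\beta_I^2).
$$

The speed $c_{P,I}$ exceeds the other three body-wave speeds. So a loop around $p=1/c_{P,I}$ changes the sign of $\alpha_I$ alone. This preserves the right side and changes the left side, since $\rho_I\ne\rho_0$ and $\Delta\neq0$. We have a contradiction. Hence $J-J_I$ has finitely many zeros, and all but finitely many points are regular.

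*Connectedness.* At a regular point, the curve is the fiber product of the maps $s\mapsto H\cosh s$ and $s'\mapsto H'\cosh s'+W_0$. Their pairs of critical values, $\{\pm H\}$ and $\{W_0\pm H'\}$, are disjoint. Off these four values both maps are coverings.

Loops around the points of the first pair act transitively on the $s$-fiber and trivially on the $s'$-fiber. Loops around the points of the second pair do the reverse. The fiber product is therefore connected off a discrete set, and hence connected. ∎
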